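\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\claimend}{\hfill{\tiny$\blacksquare$}\medskip}

\title{Three edges make an anchor:\\ a short proof of acyclicity in 3-connected cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a cyclically 3-edge-connected cubic graph other than a Klee-graph. Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa proved that, for every edge $e$ and every $1^+$-factor $F$ of $G$, some perfect matching $M$ containing $e$ makes $G\setminus(F\cup M)$ acyclic. We give a short proof of their theorem. Call a circuit $C$ anchored if some component of $G-V(C)$ sends at least three edges to $C$. We show that in any bridgeless cubic graph, any collection of disjoint anchored circuits can be met by a single perfect matching through a prescribed edge. The induction has no exceptional graphs and does not pass through cyclically 5-edge-connected graphs. Since odd circuits are anchored, it also proves the earlier theorem by which the same authors settled the $S_4$-Conjecture.

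\medskip
\noindent\emph{Keywords:} cubic graph, perfect matching, circuit, acyclicity, Klee-graph.

\noindent\emph{Math.\ Subj.\ Class.:} 05C70, 05C38.
\end{abstract}

\section{Introduction}

How much of a bridgeless cubic graph can be destroyed by deleting two perfect matchings? In 2013, Mazzuoccolo \cite{Maz} conjectured that one can always destroy all the odd circuits. This consequence of the Berge--Fulkerson Conjecture became known as the $S_4$-Conjecture. It was settled ten years later, in a form which allows one matching to be replaced by any \emph{$1^+$-factor}, that is, by any set of edges covering all the vertices.

\begin{theorem}[Kardo\v{s}, M\'a\v{c}ajov\'a \& Zerafa, 2023 \cite{KMZ1}]\label{thm:odd}
For every edge $e$ and every $1^+$-factor $F$ of a bridgeless cubic graph $G$, there is a perfect matching $M$ with $e\in M$ and $G\setminus(F\cup M)$ bipartite.
\end{theorem}

Mazzuoccolo also expected that the even circuits could be destroyed at the same time.

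\begin{conjecture}[Mazzuoccolo, 2013 \cite{Maz}]\label{conj:acyclic}
Every bridgeless cubic graph $G$ has perfect matchings $M_1$ and $M_2$ with $G\setminus(M_1\cup M_2)$ acyclic.
\end{conjecture}

Jin, Mazzuoccolo and Steffen \cite{JMS} refuted Conjecture~\ref{conj:acyclic} by means of a graph with 2-edge-cuts. Without such cuts the conjecture is true. This is clear for Klee-graphs (Definition~\ref{def:klee}), which are 3-edge-colourable, and for the remaining graphs it follows from the theorem with which this paper is concerned.

\begin{theorem}[Kardo\v{s}, M\'a\v{c}ajov\'a \& Zerafa, 2025 \cite{KMZ2}]\label{thm:acyclic}
Suppose that the cubic graph $G$ is cyclically 3-edge-connected and is not a Klee-graph. For every edge $e$ and every $1^+$-factor $F$ of $G$, there is a perfect matching $M$ with $e\in M$ and $G\setminus(F\cup M)$ acyclic.
\end{theorem}

A matching \emph{meets} a circuit if they share an edge. The circuits of $G\setminus F$ are disjoint, and the edges outside any collection of disjoint circuits form a $1^+$-factor. Hence, as noted in \cite{KMZ2}, Theorem~\ref{thm:acyclic} can be restated as follows.

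\begin{theorem}[\cite{KMZ2}]\label{thm:circuits}
Suppose that the cubic graph $G$ is cyclically 3-edge-connected and is not a Klee-graph. For every edge $e$ and every collection $\C$ of disjoint circuits of $G$, some perfect matching containing $e$ meets every circuit in $\C$.
\end{theorem}

The proof in \cite{KMZ2}, the only one we know of, is an induction in which every reduced graph must again be 3-edge-connected and not Klee. To guarantee this, it treats three families of ladders, eliminates all cyclic 4-edge-cuts, excludes certain 5-circuits, and analyses the triangles and 2-edge-cuts that the reductions can create. We avoid these steps by moving the hypothesis from the graph to the circuits. A circuit $C$ of $G$ is \emph{anchored} if some component of $G-V(C)$ sends at least three edges to $C$.

\begin{theorem}\label{thm:main}
Let $e$ be an edge of a bridgeless cubic graph $G$, and let $\C$ be a collection of disjoint anchored circuits of $G$. Then some perfect matching containing $e$ meets every circuit in $\C$.
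\end{theorem}

In a 3-edge-connected graph every non-Hamiltonian circuit is anchored. So Theorem~\ref{thm:main} gives Theorem~\ref{thm:circuits} except when $\C$ is a single Hamiltonian circuit, and that case only asks for two perfect matchings through $e$. This is the one place where Klee-graphs appear.

Our reductions come from earlier work. The switch of Section~\ref{sec:switch} is a reformulation of Voorhoeve's reduction \cite{Voo}, applied once or twice. Applying it twice along a circuit, so as to force the matching to meet that circuit, is an idea of \cite{KMZ1,KMZ2}, and we follow those papers in handling cuts of size two and three. Replacing one side of a 4-edge-cut by an edge is a device used in \cite{EKK,KMZ2}; we need it only when that side is the vertex set of one circuit. What is new is the anchoring hypothesis, together with the observation that it survives a switch for a simple reason: if five edges are shared between two components, then one of them gets three.

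\subsection{Important definitions and notation}

Our graphs are finite and loopless, and parallel edges are allowed. A \emph{circuit} is a connected 2-regular subgraph, and a \emph{trail} is a walk with no repeated edge. We take \emph{bridgeless} to include connected; this loses nothing, as components can be treated separately.

For a non-empty proper subset $X$ of $V(G)$, the \emph{edge-cut} $\partial X$ consists of the edges with exactly one end in $X$. It is \emph{trivial} if $X$ or its complement is a single vertex. In a cubic graph, $|\partial X|$ and $|X|$ have the same parity. To \emph{contract} $X$ is to identify its vertices and discard the edges inside it.

A cubic graph on at least four vertices is \emph{cyclically 3-edge-connected} if no edge-cut with fewer than three edges has a circuit on both sides. Since $|\partial X|\ge 3$ whenever $X$ induces a forest, such a graph is 3-edge-connected. We call a cubic graph \emph{irreducible} if all its edge-cuts with at most three edges are trivial. An irreducible graph on at least six vertices has neither parallel edges nor triangles.

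A circuit $C$ is anchored if and only if some vertex $z$ outside $C$ is joined to $C$ by three edge-disjoint paths. Indeed, three such paths reach $C$ through three different edges from the component of $z$. Conversely, three edges from a component to $C$ can be linked by a minimal tree in that component, which yields $z$ and the paths.

We use one classical result and one evident fact.

\begin{theorem}[Sch\"onberger, 1934 \cite{Sch}]\label{thm:sch}
Every edge of a bridgeless cubic graph lies in a perfect matching.
\end{theorem}

\begin{observation}\label{obs:meet}
Let $C$ be a circuit of a cubic graph, and let $f\notin E(C)$ be an edge with an end on $C$. Then every perfect matching avoiding $f$ meets $C$.
\end{observation}

\section{Switches}\label{sec:switch}

Let $e$ be an edge of a cubic graph $G$. An \emph{$e$-trail} is a trail $T=p_0p_1\ldots p_\ell$ of length $\ell\in\{3,5\}$ which starts at an end $p_0$ of $e$, leaves it by an edge other than $e$, and never returns to $p_0$. Thus $e$ is not an edge of $T$. \emph{Switching} along $T$ produces a graph $G_T$ on the same vertex set, as follows:
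\begin{itemize}
\item delete the first, third and (if $\ell=5$) fifth edges of $T$;
\item add a parallel copy of each of the other edges of $T$;
\item add a new edge $p_0p_\ell$.
\end{itemize}

\begin{lemma}\label{lem:switch}
Let $T$ be an $e$-trail in an irreducible cubic graph $G$. Then $G_T$ is a bridgeless cubic graph. Moreover, if in a perfect matching of $G_T$ containing $e$ we replace each copied edge by its original, we obtain a perfect matching of $G$ which contains $e$ and avoids the last edge of $T$.
\end{lemma}

\begin{proof}
The deleted and added edges alternate along a closed trail, so all degrees are preserved. No loop is created, since $p_\ell\ne p_0$. A closed trail crosses any edge-cut an even number of times, so the size of the cut changes by an even number. As at most three edges are deleted, the size drops by at most two. Hence non-trivial cuts keep at least two edges, while trivial cuts still have three.

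A matching containing $e$ cannot use the new edge $p_0p_\ell$. Every other edge of $G_T$ is an undeleted edge of $G$ or a copy of one, and the last edge of $T$ was deleted. This gives the second assertion.
\end{proof}

\section{Klee-graphs}\label{sec:klee}

\begin{definition}\label{def:klee}
The \emph{Klee-graphs} are the cubic graphs that can be built from $K_4$ by repeatedly expanding a vertex into a triangle.
\end{definition}

The only fact we need about them is due to Esperet, Kr\'al', \v{S}koda and \v{S}krekovski. We include a proof, since it follows quickly from Lemma~\ref{lem:switch}.

\begin{proposition}[{\cite[Lemma 19]{EKSS}}]\label{prop:klee}
Let $G$ be a 3-edge-connected cubic graph on at least four vertices. If some edge $e$ lies in only one perfect matching, then $G$ is a Klee-graph.
\end{proposition}

\begin{proof}
We use induction on the order. The graph $G$ is simple, so it is $K_4$ or has at least six vertices; assume the latter. Fix an end $v$ of $e$, and choose an inclusion-wise minimal set $X\subseteq V(G)\setminus\{v\}$ with $|X|>1$ and $|\partial X|=3$. Such a set exists because $V(G)\setminus\{v\}$ has both properties. Obtain $G_1$ by contracting $X$, and $G_2$ by contracting its complement. Both graphs are cubic and 3-edge-connected, $e$ is an edge of $G_1$, and $G_2$ is irreducible by the choice of $X$.

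A perfect matching of $G_1$ and one of $G_2$ which use the same edge of $\partial X$ combine into a perfect matching of $G$. By Theorem~\ref{thm:sch}, it follows that $e$ lies in exactly one perfect matching of $G_1$, and that the edge $f\in\partial X$ used by this matching lies in exactly one perfect matching $M_2$ of $G_2$.

Suppose that $|X|\ge5$, so that $G_2$ is simple and has no triangles. Starting from an end of $f$, walk in $G_2$ along two distinct edges outside $M_2$ and then along an edge of $M_2$. This is an $f$-trail. By Lemma~\ref{lem:switch} and Theorem~\ref{thm:sch}, some perfect matching of $G_2$ contains $f$ and avoids the last edge of the trail. It differs from $M_2$, a contradiction.

As $|X|$ is odd, we have $|X|=3$, and so $X$ induces a triangle. By induction $G_1$ is a Klee-graph, and therefore so is $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

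\begin{proof}
Suppose that the theorem fails, and let $n$ be the smallest order of the graph in a counterexample. The first claim concerns all counterexamples of this order, because we shall apply it twice.

\medskip
\noindent\textbf{Claim 1.} If $(G,e,\C)$ is a counterexample of order $n$, then $G$ is irreducible.

\smallskip
\noindent\emph{Proof of Claim 1.}
Suppose that $G$ has a non-trivial edge-cut with two or three edges. Let its sides be $X_1$ and $X_2$, where $e$ has an end in $X_1$. For $i\in\{1,2\}$, form $G_i$ by contracting $X_{3-i}$. If the cut has two edges, we also suppress the resulting vertex, so that these edges merge into one. This creates no loop, since a common end of the two edges would be incident with a bridge of $G$. Each $G_i$ is a bridgeless cubic graph of order less than $n$. Every circuit in $\C$ with a vertex in $X_i$ has a circuit of $G_i$ as its image. These images are disjoint, because at most one circuit in $\C$ crosses the cut.

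We check that every $C\in\C$ has an anchored image in $G_1$ or in $G_2$. Take a vertex $z$ outside $C$ with three edge-disjoint paths to $C$, say $z\in X_i$. If $C$ has a vertex in $X_i$, then the paths give three edge-disjoint paths in $G_i$ from $z$ to the image of $C$. Otherwise all three paths cross the cut. The cut then has three edges, and the contracted vertex of $G_{3-i}$ has three edge-disjoint paths to $C$.

By the choice of $n$, the graph $G_1$ has a perfect matching $M_1$ which contains the image of $e$ and meets all the anchored images in $G_1$. Likewise, $G_2$ has a perfect matching $M_2$ meeting all the anchored images in $G_2$, and we may prescribe one of its edges. We use this freedom to make $M_2$ agree with $M_1$ on the cut. For a 3-edge-cut, prescribe the cut edge used by $M_1$. For a 2-edge-cut, prescribe the merged edge if $M_1$ uses its merged edge, and an edge adjacent to it otherwise. Now $M_1$ and $M_2$ combine into a perfect matching of $G$ which contains $e$ and meets every circuit in $\C$, a contradiction.
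\claimend

Fix a counterexample $(G,e,\C)$ of order $n$ with $|\C|$ as small as possible. By Theorem~\ref{thm:sch}, $\C$ is not empty. The cubic graph on two vertices has no anchored circuit. The anchored circuits of $K_4$ are its triangles, and every perfect matching meets them all. Hence, by Claim~1, $n\ge6$ and $G$ is simple and has no triangles. Also, $G$ is 3-edge-connected, so for any circuit $D$, every component of $G-V(D)$ sends at least three edges to $D$.

\medskip
\noindent\textbf{Claim 2.} If $D\in\C$ and some end of $e$ is not on $D$, then $|\partial V(D)|\ne4$.

\smallskip
\noindent\emph{Proof of Claim 2.}
Suppose that $\partial V(D)=\{f_1,f_2,f_3,f_4\}$, and let $a_i$ be the end of $f_i$ on $D$. These four vertices are distinct, $D$ has even length, and $G-V(D)$ is connected. Let $H$ be the subgraph induced by $V(D)$. Call a pair $\{a_i,a_j\}$ \emph{bad} if $H-a_i-a_j$ has no perfect matching.

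No two bad pairs share a vertex. To see this, let $\{i,j,k,l\}=\{1,2,3,4\}$, and add to $H$ two adjacent vertices, one joined to $a_i$ and $a_l$, the other to $a_j$ and $a_k$. The resulting cubic graph is bridgeless, as $D$ spans $H$. By Theorem~\ref{thm:sch}, it has a perfect matching containing the added edge at $a_i$. This matching shows that $\{a_i,a_j\}$ and $\{a_i,a_k\}$ are not both bad. We may therefore choose the numbering so that no pair other than $\{a_1,a_2\}$ and $\{a_3,a_4\}$ is bad.

Form $G'$ from $G$ by replacing $H$ with a single edge $xy$, attaching $f_1,f_2$ to $x$ and $f_3,f_4$ to $y$. This is a cubic graph of order less than $n$, and $e$ is one of its edges. The edge $xy$ is not a bridge because $G-V(D)$ is connected, and any other bridge of $G'$ would be a bridge of $G$. The circuits in $\C\setminus\{D\}$ remain anchored, since we have only replaced one connected subgraph disjoint from them by another. So $G'$ has a perfect matching $M'$ which contains $e$ and meets all these circuits.

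If $xy\in M'$, replace $xy$ by a perfect matching of $D$. Otherwise $M'$ contains exactly two of the edges $f_1,\dots,f_4$, say $f_i$ and $f_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$, and we add a perfect matching of $H-a_i-a_j$. Either way we obtain a perfect matching of $G$ which avoids some edge of $\partial V(D)$. By Observation~\ref{obs:meet} it meets $D$ as well, a contradiction.
\claimend

We now choose an $e$-trail $T=p_0\ldots p_\ell$. By the minimality of $\C$, none of its circuits is met by all the perfect matchings containing $e$. In particular, none of them contains $e$.

\smallskip
\textbf{Case A.} \emph{Some end $p_0$ of $e$ lies on a circuit $C\in\C$.} Let $p_0,p_1,p_2$ be consecutive vertices of $C$, and let $p_2p_3$ be the edge at $p_2$ which is not in $C$. Put $\ell=3$ and $\C'=\C\setminus\{C\}$.

\smallskip
If Case~A does not apply, take a path $p_0p_1p_2$ such that $p_0$ is an end of $e$ and $p_0p_1\ne e$. No neighbour of $p_0$ lies on a circuit in $\C$. For the other end of $e$ this holds by assumption. For the other two neighbours it follows from Observation~\ref{obs:meet} and the minimality of $\C$, since a matching containing $e$ avoids the edges joining them to $p_0$.

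\smallskip
\textbf{Case B.} \emph{The vertex $p_2$ lies on no circuit in $\C$.} Let $p_3\ne p_1$ be a neighbour of $p_2$. Put $\ell=3$ and $\C'=\C$.

\smallskip
\textbf{Case C.} \emph{The vertex $p_2$ lies on a circuit $C\in\C$.} Let $p_2,p_3,p_4$ be consecutive vertices of $C$, and let $p_4p_5$ be the edge at $p_4$ which is not in $C$. Put $\ell=5$ and $\C'=\C\setminus\{C\}$.

\smallskip
In each case $p_0,\dots,p_{\ell-1}$ are distinct and lie on no circuit in $\C'$. Moreover, $p_\ell\ne p_0$: in Cases A and B because $G$ has no triangles, and in Case~C because $p_4$ lies on $C$ and so is not a neighbour of $p_0$. Thus $T$ is an $e$-trail.

\medskip
\noindent\textbf{Claim 3.} Every $D\in\C'$ is an anchored circuit of $G_T$.

\smallskip
\noindent\emph{Proof of Claim 3.}
The path $p_0\ldots p_{\ell-1}$ lies in one component $B$ of $G-V(D)$, and every deleted or added edge has an end on this path. So $D$ is a circuit of $G_T$. Any component of $G-V(D)$ other than $B$ is untouched by the switch and sends at least three edges to $D$. We may therefore assume that $B=G-V(D)$.

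The cut $\partial V(D)$ is non-trivial, so by Claims 1 and 2 it has at least five edges. It has the same size in $G_T$. Indeed, only the last edge of $T$ can belong to it, and if it does, then the new edge $p_0p_\ell$ takes its place.

It now suffices to show that $G_T-V(D)$ has at most two components, for then one of them sends at least three edges to $D$. Since $B$ is connected and only edges of $T$ were deleted, every component contains a vertex of $T$. The vertices $p_1,\dots,p_{\ell-1}$ lie in a single component, because the edge $p_1p_2$ survives the switch and, in Case~C, so does the path $C-p_2p_3$, which contains $p_2$, $p_3$ and $p_4$. Finally, $p_\ell$ is either on $D$ or in the component of $p_0$.
\claimend

By Lemma~\ref{lem:switch}, $G_T$ is a bridgeless cubic graph of order $n\ge 6$. It has parallel edges between $p_1$ and $p_2$, so it is not irreducible. By Claim~1, $(G_T,e,\C')$ is not a counterexample. In view of Claim~3, this means that $G_T$ has a perfect matching which contains $e$ and meets every circuit in $\C'$. Lemma~\ref{lem:switch} turns it into a perfect matching $M$ of $G$ which has the same two properties and avoids the last edge of $T$. In Cases A and C, that edge has an end on $C$ but is not in $C$, so $M$ also meets $C$ by Observation~\ref{obs:meet}. In every case $M$ meets all the circuits in $\C$, and this contradiction completes the proof.
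\end{proof}

We finish by deducing the theorems of Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa. The following corollary also covers Klee-graphs, and shows exactly how the conclusion of Theorem~\ref{thm:circuits} can fail for them.

\begin{corollary}\label{cor:exact}
Let $e$ be an edge of a 3-edge-connected cubic graph $G$, and let $\C$ be a collection of disjoint circuits of $G$. Then some perfect matching containing $e$ meets every circuit in $\C$, unless $\C$ consists of one Hamiltonian circuit whose complement is the only perfect matching containing $e$.
\end{corollary}

\begin{proof}
If $C$ is not Hamiltonian, then $G-V(C)$ has a component, and by 3-edge-connectivity this component sends at least three edges to $C$. So Theorem~\ref{thm:main} applies unless $\C$ contains a Hamiltonian circuit $C$. In that case $\C=\{C\}$, and every perfect matching other than $E(G)\setminus E(C)$ meets $C$. By Theorem~\ref{thm:sch}, at least one perfect matching contains $e$, and the result follows.
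\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:acyclic} and \ref{thm:circuits}]
The graph $G$ is 3-edge-connected and is not a Klee-graph, so Proposition~\ref{prop:klee} rules out the exception in Corollary~\ref{cor:exact}. This proves Theorem~\ref{thm:circuits}. For Theorem~\ref{thm:acyclic}, take $\C$ to be the collection of all circuits of $G\setminus F$. They are disjoint because $G\setminus F$ has maximum degree at most two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
If $C$ is an odd circuit of $G$, then $|\partial V(C)|$ is odd, so some component of $G-V(C)$ sends an odd number of edges to $C$. As $G$ has no bridge, this number is at least three, and $C$ is anchored. Now apply Theorem~\ref{thm:main} to the odd circuits of $G\setminus F$.
\end{proof}

\end{document}
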